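\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\caA}{\mathcal A}
\newcommand{\caD}{\mathcal D}
\newcommand{\caF}{\mathcal F}
\newcommand{\caH}{\mathcal H}
\newcommand{\caM}{\mathcal M}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Exponential relaxation of invertible ground states\\
away from large perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a ground state of a quantum spin system recovers its bulk
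form away from a boundary or an impurity of arbitrary strength. For invertible,
frustration-free ground states with local topological quantum order, Bachmann,
De Roeck, Donvil and Fraas obtained a stretched exponential bound with exponent
below $1/3$. We raise the exponent to any number below $1$, which is optimal
for their class of interactions. For exponentially decaying interactions we
prove exponential relaxation, on the length scale that the clustering theorem
gives for correlations. Frustration-freeness is not needed: it is enough that
the energy dominates the number of quasi-particles. For gapped invertible
ground states this condition is also necessary. It can be tested at a single
scale and it survives small perturbations. For uniformly gapped
translation-invariant chains, it follows from uniqueness of the
translation-invariant ground state.
\end{abstract}

\section{Informal statement of the result}

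We begin with a description in words; precise statements are in Section
\ref{sec:results}. Let $H$ be a local Hamiltonian on a finite graph $\Gamma$ of
dimension $d$, with a ground state $\Omega$ of energy zero, and let $J$ be a
perturbation. We make three assumptions.
\begin{enumerate}
\item $J$ acts in a region $\Gamma_j$, up to rapidly decaying tails. Inside
$\Gamma_j$ it need be neither small nor local.
\item $\Omega$ is \emph{invertible}: together with an auxiliary state, it can
be disentangled by a locally generated unitary. Counting flipped spins after
disentangling defines a quasi-particle number $N$.
\item $H$ is \emph{coercive}: $H\geq\kappa N$ for some $\kappa>0$.
\end{enumerate}

\noindent\textbf{Informal claim.}
\emph{Suppose that the interactions decay like $e^{-ar}$, and that $H$ has gap
$\gamma$ and Lieb--Robinson velocity $v$. Then every ground state $\Phi$ of
$H+J$ and every local observable $O$ at distance $R$ from $\Gamma_j$ satisfy
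\[
|\ev{\Phi,O\Phi}-\ev{\Omega,O\Omega}|\leq \|O\|\,e^{-(1-o(1))R/\xi},
\qquad \xi=\frac1a+\frac{2v}{\gamma}.
\]
Conversely, suppose that $\Omega$ is gapped and invertible and that, for one
large $\ell$, no boundary condition forces more than a small multiple of $\ell$
quasi-particles into the interior of a region of diameter of order $\ell$. Then
$H$ is coercive.}

\medskip
The length $\xi$ is the bound on the correlation length of $\Omega$ given by
the clustering theorem \cite{HK,NS}. It depends neither on $\kappa$ nor on the
disentangling unitary, whose tails need not be exponential.

\subsection{Discussion}

\subsubsection{Earlier work}
Bachmann, De Roeck, Donvil and Fraas \cite{BDDF} raised the question whether
the length set by the gap governs relaxation away from large perturbations.
They assumed invertibility, frustration-freeness, local topological quantum
order (LTQO), and local gaps of order at least $r^{-d_\gamma}$ on balls of
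radius $r$. For every $w>0$ they obtained the bound $C(w)e^{-R^{p-w}}$ on balls
of radius $R^p/2$, where
\[
p=\frac1{d+d_\gamma+2}.
\]
Their assumptions imply coercivity (Theorem \ref{thm:ff}). Our Theorem
\ref{thm:main} therefore gives their statement with $p=1$, and answers the
question for exponentially decaying interactions. Theorem \ref{thm:open} gives
the extension to weakly perturbed Hamiltonians that they proposed, without the
uniform local gap that they suggested assuming.

Exponential relaxation was known for weakly interacting spins \cite{Y,HTW}, and
for perturbations that can be switched on without closing the gap
\cite{DS,BDFW}, following \cite{BMNS}. Recently Capel, M\"obus and
Schmidt-Brauns \cite{CMS} extended the method of \cite{BDDF} to
frustration-free Hamiltonians with power-law interactions, which we do not
treat. Their bounds are polynomial in $R$. They are independent of the norm of
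a strictly supported perturbation when $\Omega$ is a product state or its image
under a finite-depth circuit. In our class of interactions we obtain this
independence for general invertible states.

\subsubsection{Optimality}\label{sec:optimal}
The relaxation cannot be faster than the tails of $J$. Take independent qubits
in a field along the third axis, $\Gamma_j=\{x\}$, and a single term
$j_{\{x,y\}}=m(R)\sigma^1_y$ with $R=\dist(x,y)$. This rotates the spin at $y$
by an angle of order $m(R)$. So the decay class in part 1 of Theorem
\ref{thm:main} is the best possible.

The linear threshold in the converse is sharp up to its constant. The Ising
chain with a boundary field,
$H=(1-\sigma^3_1)+\sum_i(1-\sigma^3_i\sigma^3_{i+1})$, which also appears in
\cite{BDDF}, has a gapped product ground state. A set of diameter $\ell$ holds
at most $\ell+1$ flipped spins. Yet coercivity and relaxation both fail as the
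chain grows. Surrounding the chain by independent spins in a field gives the
same example in any dimension.

Invertibility cannot simply be dropped, as the toric code shows \cite{BDDF}.

\subsubsection{Translation invariance, and what remains open}
It was suggested in \cite{BDDF} that some form of translation invariance might
replace LTQO. Theorem \ref{thm:chain} confirms this for chains, with no
assumption of frustration-freeness or invertibility. Its hypotheses hold for
the spin-one Heisenberg antiferromagnet by \cite[Theorems 2.1 and 2.2]{T26},
which rest on the computer-assisted proof of the Haldane gap \cite{OAI}. Given
those results, the Haldane gap is stable under all small local perturbations,
and the infinite chain has only one ground state, a point left open in
\cite{T26}. The rate $e^{-c\sqrt L}$ obtained there for the thermodynamic limit
improves to $e^{-cL}$, for arbitrary boundary conditions.

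Theorem \ref{thm:chain} has no direct analogue in two dimensions, at least if
exponential tails are allowed. On tori of odd side $L$, consider spins one with
\[
H=\sum_x(S^3_x+S^3_{x+e_1})^2+\sum_x\sum_{1\leq k<L/2}e^{-k}(S^3_xS^3_{x+ke_2})^2 .
\]
The configuration $S^3\equiv0$ is the unique ground state and the gap is at
least $1$. It is also the only translation-invariant ground state on $\bbZ^2$,
since zero energy allows at most one nonzero spin per column. But deleting one
horizontal bond allows a whole alternating row at no cost. This model has
further ground states on $\bbZ^2$ that are not translation invariant. We do not
know whether a gap, invertibility and uniqueness among \emph{all}
infinite-volume ground states imply coercivity when $d\geq2$.

\subsubsection{Origin of the methods}
Coercivity is a quantum form of the Peierls condition, and our single-scale
criteria are in the spirit of those of Dobrushin and Shlosman. The idea of
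erasing the excitations in a region and iterating an isoperimetric inequality
is taken from \cite{BDDF}. We use it only to show that all low-energy states of
$H+J$ have a local fidelity with $\Omega$ that is bounded below. The new step
is Proposition \ref{prop:boot}, which turns this into exponential relaxation by
means of Uhlmann's theorem \cite{U}, convex duality and the Gaussian filter of
\cite{HK}. Decompositions of a Hamiltonian into terms annihilating a given
state appear in \cite{K,KS}. Their use for relative bounds, and the continuity
argument for Theorem \ref{thm:open}, follow \cite{BH,MZ}. Lemma \ref{lem:ims}
is based on the IMS localization formula.

\section{Setup}

\subsection{Preliminaries}

\subsubsection{Spatial structure}
Let $\Gamma$ be a finite connected graph whose balls satisfy
$|B_r(x)|\leq1+C_\Gamma r^d$, with $d\geq1$. For $X\subset\Gamma$ we put
$X_r=\{y:\dist(y,X)\leq r\}$. Each site carries a finite-dimensional Hilbert
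space $\caH_x$. We write $\caH=\otimes_x\caH_x$, and $\caA_X$ for the algebra
of operators supported in $X$.

\subsubsection{Locality}
Let $\caM$ be the class of non-increasing functions $m:[0,\infty)\to(0,\infty)$
such that $e^{r^\alpha}m(r)$ is bounded for every $0<\alpha<1$. An interaction
is a family $q_X=q_X^*\in\caA_X$. We call it \emph{quasi-local} if
\begin{equation}\label{eq:ql}
\sup_x\sum_{X\ni x}\|q_X\|\,e^{(\diam X)^\alpha}\leq C(\alpha)
\qquad\text{for all }0<\alpha<1 .
\end{equation}
Equivalently, the terms that contain a given site and have diameter at least
$r$ have total norm at most $m(r)$, with $m\in\caM$. This is the class used in
\cite{BDDF}. A quasi-local Hamiltonian is the sum of the terms of such an
interaction and a real number.

Constants $C,c>0$ and functions $m\in\caM$ may depend on $C_\Gamma$, $d$, the
locality bounds of the interactions involved, and the numbers $\gamma,\kappa$
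below whenever these are part of the hypotheses. They never depend on
$|\Gamma|$, $\Gamma_j$, $J_0$ or the on-site dimensions. They may change from
line to line. In particular, $m$ absorbs polynomial factors, square roots, tail
sums and rescalings of its argument.

\subsubsection{Trace norms and fidelity}
We write $\rho_\psi$ for the projector on a unit vector $\psi$, and
$\ev O_\rho=\tr\rho O$. If $\rho_X,\sigma_X$ are the marginals of two density
matrices on $X$, we set
\[
|\rho-\sigma|_X=\|\rho_X-\sigma_X\|_1,\qquad
\caF_X(\rho,\sigma)=\|\sqrt{\rho_X}\sqrt{\sigma_X}\|_1 .
\]
The fidelity $\caF$ does not decrease under partial traces. By the
Powers--St{\o}rmer inequality,
\begin{equation}\label{eq:ps}
|\caF_X(\rho,\sigma)-\caF_X(\rho,\sigma')|\leq|\sigma-\sigma'|_X^{1/2}.
\end{equation}
Uhlmann's theorem \cite{U} states that
\begin{equation}\label{eq:uhl}
\caF_X(\rho_\psi,\rho_\varphi)
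=\max\{|\ev{\psi,B\varphi}|:B\in\caA_{X^c},\ \|B\|\leq1\}.
\end{equation}

\subsection{Hamiltonians}
Throughout, $H$ is a quasi-local Hamiltonian with terms $h_X$, normalized so
that $H\geq0$ and $H\Omega=0$ for a unit vector $\Omega$. We put
$\mu=\rho_\Omega$ and $H_Z=\sum_{\emptyset\neq X\subset Z}h_X$. We say that $H$
\emph{has gap} $\gamma>0$ if $H\geq\gamma(1-\mu)$. The perturbation is
\[
J=J_0+\sum_{X\cap\Gamma_j\neq\emptyset}j_X ,
\]
where $j$ is quasi-local and $J_0\in\caA_{\Gamma_j}$ is an arbitrary
self-adjoint operator.

\subsection{Assumptions}
Attach a finite-dimensional auxiliary space $\caH'_x$ to each site. Put
$\caH'=\otimes_x\caH'_x$ and $\wt\caH=\caH\otimes\caH'$, and let $\wt\caA_X$ be
the local algebras of $\wt\caH$.

\begin{assumption}[Invertibility]\label{ass:inv}
There are a unit vector $\Omega'\in\caH'$ and a product vector
$\Pi=\otimes_x\Pi_x\in\wt\caH$ such that
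$\wt\Omega:=\Omega\otimes\Omega'=U\Pi$. Here $U$ is the time-one evolution of a
bounded measurable time-dependent interaction on $\wt\caH$ which, apart from
its on-site terms, satisfies \eqref{eq:ql} uniformly in time.
\end{assumption}

We put $\mu'=\rho_{\Omega'}$, $\wt\rho=\rho\otimes\mu'$ and
$\wt\psi=\psi\otimes\Omega'$. The commuting projectors
\[
\wt n_x=U(1-|\Pi_x\rangle\langle\Pi_x|)U^*
\]
detect quasi-particles. Their partial expectations
$n_x=\langle\Omega'|\wt n_x|\Omega'\rangle$ and
$n'_x=\langle\Omega|\wt n_x|\Omega\rangle$ are positive contractions on $\caH$
and $\caH'$. We denote the sums over $x$ by $\wt N$, $N$ and $N'$. These
operators annihilate $\wt\Omega$, $\Omega$ and $\Omega'$, respectively. From
$\wt N\geq1-\wt\mu$ we get
\begin{equation}\label{eq:Ngap}
N\geq1-\mu,\qquad N'\geq1-\mu' .
\end{equation}

\begin{assumption}[Coercivity]\label{ass:coer}
There is $\kappa>0$ such that $H\geq\kappa N$.
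\end{assumption}

By \eqref{eq:Ngap}, a coercive Hamiltonian has gap $\kappa$, although its true
gap may be much larger. By \eqref{eq:rel} below, a different choice of $U$ and
$\Omega'$ changes $\kappa$ only by a constant factor.

\subsection{Results}\label{sec:results}

\begin{theorem}[Relaxation]\label{thm:main}
Let Assumptions \ref{ass:inv} and \ref{ass:coer} hold, and let $H$ have gap
$\gamma$. Let $\Phi$ be any ground state of $H+J$, let $X\subset\Gamma$, and
put $R=\dist(X,\Gamma_j)$.
\begin{enumerate}
\item There is $m\in\caM$ such that $|\rho_\Phi-\mu|_X\leq|X|\,m(R)$.
\item Suppose that, for some constants $a,\lambda>0$,
\[
\sup_x\sum_{S\ni x}|S|\,\|h_S\|e^{a\diam S}\leq\lambda,\qquad
\sup_x\sum_{S\ni x}\|j_S\|e^{a\diam S}\leq C .
\]
Put $v=2\lambda/a$ and $\xi=1/a+2v/\gamma$. If $|X|\leq e^{R^{1/4}}$, then for
every $w>0$
\[
|\rho_\Phi-\mu|_X\leq C(w)\,e^{-(1-w)R/\xi}.
\]
\end{enumerate}
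\end{theorem}

The remaining theorems say when $H$ is coercive.

\begin{theorem}[Frustration-free Hamiltonians]\label{thm:ff}
Let Assumption \ref{ass:inv} hold, and suppose that $H=\sum_Xh_X$ with
$h_X\geq0$ and $h_X\Omega=0$. There are constants $c_0,\ell_0$ with the
following property. Suppose that, for one integer $\ell\geq\ell_0$ and all $x$,
the operator $H_{B_\ell(x)}$ has no spectrum in $(0,\gamma_\ell)$ and all unit
vectors $\Psi$ in its kernel satisfy
$|\rho_\Psi-\mu|_{B_{\ell/2}(x)}\leq c_0\ell^{-d}$. Then
$H\geq c\,\gamma_\ell\,\ell^{-d}N$.
\end{theorem}

The assumptions of \cite{BDDF} give
$|\rho_\Psi-\mu|_{B_{\ell/2}(x)}\leq m(\ell)$ and
$\gamma_\ell\geq c\ell^{-d_\gamma}$ for all $\ell$. Hence they imply Assumption
\ref{ass:coer} with $\kappa$ independent of the volume.

For general $H$, we measure the influence of boundary conditions at scale
$\ell$ by
\[
M(\ell)=\sup\sum_{y\in X}\ev{\Phi,n_y\Phi}.
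\]
The supremum runs over sets $X$ with $\diam X\leq12\ell$, self-adjoint $J_0$
supported in $\Gamma\setminus X_\ell$, and ground states $\Phi$ of $H+J_0$.

\begin{theorem}[Characterization]\label{thm:char}
Let Assumption \ref{ass:inv} hold and let $H$ have gap $\gamma$. There are
constants $c_0,\ell_0$ such that, if $M(\ell)\leq c_0\ell$ for one integer
$\ell\geq\ell_0$, then $H\geq c_0\ell^{-d}N$. Conversely, Assumption
\ref{ass:coer} implies $M(\ell)\leq m(\ell)$ for all $\ell$.
\end{theorem}

Thus, for a uniformly gapped and invertible family of systems, the supremum of
$M(\ell)$ over the family either grows at least linearly or decays faster than
every stretched exponential.

\begin{theorem}[Small perturbations]\label{thm:open}
Let Assumptions \ref{ass:inv} and \ref{ass:coer} hold and let $K$ be a
quasi-local Hamiltonian. There is a constant $\epsilon_0>0$ such that, for
$|\epsilon|\leq\epsilon_0$, the Hamiltonian $H+\epsilon K$ minus its ground
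state energy satisfies both assumptions, with uniform locality bounds and with
$\kappa/2$ in place of $\kappa$.
\end{theorem}

A state $\omega$ of an infinite chain is called a ground state if
$\omega(A^*[H,A])\geq0$ for all local $A$.

\begin{theorem}[Chains]\label{thm:chain}
Let $h$ be a translation-invariant finite-range interaction on $\bbZ$ with
exactly one translation-invariant ground state $\omega$. Suppose that, for $L$
in an infinite set $\mathcal L$, the Hamiltonians $H^{(L)}$ on rings of length
$L$ have unique ground states and a common gap $\gamma>0$. Then, with constants
depending on $h$ and $\mathcal L$:
\begin{enumerate}
\item $\omega$ is the only ground state of the infinite chain.
\item Let $n\geq R$ and let $J_0$ be a self-adjoint operator supported in
$[-n,n]\setminus[-R,R]$. Every ground state $\Phi$ of $H_{[-n,n]}+J_0$
satisfies $|\rho_\Phi-\omega|_{[-R/2,R/2]}\leq Ce^{-cR}$.
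\item For $L\in\mathcal L$, quasi-local $K$ and $|\epsilon|\leq c$, the
Hamiltonian $H^{(L)}+\epsilon K$ has a unique ground state and a gap at least
$c$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

We introduce the dressed algebras $\caD_Z=U\wt\caA_ZU^*$ and the projectors
\[
P_Z=\prod_{x\in Z}(1-\wt n_x),\qquad
\bar P_Z=1-P_Z\leq\sum_{x\in Z}\wt n_x .
\]
The state $\wt\mu$ is pure on $\caD_Z$, and $P_ZAP_Z=\ev A_{\wt\mu}P_Z$ for
$A\in\caD_Z$. Let $\bbE_Z$ be the trace-preserving conditional expectation onto
$\wt\caA_Z$. The Lieb--Robinson bound gives
\begin{equation}\label{eq:loc}
\|UOU^*-\bbE_{X_r}(UOU^*)\|\leq\|O\|\,|X|\,m(r),\qquad O\in\wt\caA_X .
\end{equation}
The same holds with $U$ and $U^*$ exchanged, and also if further spectator
spins are attached to the sites. As a consequence, $\wt N$, $N$ and $N'$ are
quasi-local. See Appendix \ref{app} for these facts.

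We record two comparisons. For density matrices $\rho$ on $\caH$ and $\tau$ on
$\wt\caH$,
\begin{align}
\ev{n_x}_\rho&\leq|\rho-\mu|_{B_r(x)}+m(r),\label{eq:comp1}\\
|\tau-\wt\mu|_X&\leq2\ev{\bar P_{X_r}}_\tau^{1/2}+|X|\,m(r).\label{eq:comp2}
\end{align}
For the first, $n_x$ is within $m(r)$ of a contraction in $\caA_{B_r(x)}$, and
$\ev{n_x}_\mu=0$. For the second, a contraction in $\wt\caA_X$ is within
$|X|m(r)$ of a contraction in $\caD_{X_r}$. On that algebra the squared
fidelity of $\tau$ and $\wt\mu$ is $\ev{P_{X_r}}_\tau$, so their distance is at
most $2\ev{\bar P_{X_r}}_\tau^{1/2}$.

\subsection{A normal form}
This subsection and Lemma \ref{lem:cut} use only Assumption \ref{ass:inv}.

\begin{lemma}\label{lem:normal}
Let $G$ be a quasi-local Hamiltonian on $\wt\caH$ with $G\wt\Omega=0$. Then
$G=\sum_Sg_S$, where $g_S=g_S^*=\bar P_Sg_S\bar P_S\in\caD_S$ and the norms
$\|g_S\|$ satisfy \eqref{eq:ql}. In particular,
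\begin{equation}\label{eq:term}
\pm g_S\leq\|g_S\|\sum_{y\in S}\wt n_y,\qquad\pm G\leq C\wt N .
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $U$ preserves quasi-locality, so we may take $U=1$. As
$G\Pi=0$, we can shift the terms by constants and write $G=\sum_Xq_X$ with
$q_X\Pi\perp\Pi$.

Fix a total order on $\Gamma$. Let $E_{x,r}$ be the projector on the joint
eigenspaces of the $\wt n_y$ in which $x$ is the first occupied site and the
occupied site farthest from $x$ is at distance $r$. These projectors sum to
$1-\rho_\Pi$. For any vector $\psi$ we have
$E_{x,r}\psi=\psi_{x,r}\otimes\Pi_{B_r(x)^c}$ with $\psi_{x,r}$ a vector on
$B_r(x)$. Define
\[
b(\psi)=\sum_{x,r}|\psi_{x,r}\rangle\langle\Pi_{B_r(x)}|\otimes1_{B_r(x)^c}.
\]
The map $b$ is linear. For $\psi\perp\Pi$ we have $b(\psi)\Pi=\psi$ and
$b(\psi)^*\Pi=0$. Hence the self-adjoint operators
\[
q'_X=q_X-b(q_X\Pi)-b(q_X\Pi)^*
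\]
annihilate $\Pi$. They sum to $G$, because $\sum_Xq_X\Pi=0$.

Let $k=\diam X$. Only $x\in X$ and $r\leq k$ contribute to $b(q_X\Pi)$. So
$q'_X$ is supported in $S=X_k$, which has diameter at most $3k$, and
$\|q'_X\|\leq3|X|(1+k)\|q_X\|$. For these terms the sum in \eqref{eq:ql} is at
most $C\sum_k(1+k)^{2d+1}e^{(3k)^\alpha}m(k)\leq C(\alpha)$. Finally, a
self-adjoint operator that is supported in $S$ and annihilates $\Pi$ is
annihilated by $P_S$ on both sides.
\end{proof}

If $G$ is a quasi-local Hamiltonian on $\caH$ with $G\Omega=0$, then the
partial expectation of \eqref{eq:term} in $\Omega'$ gives
\begin{equation}\label{eq:rel}
\pm G\leq CN .
\end{equation}

\begin{lemma}\label{lem:numbers}
$c\wt N\leq N+N'\leq C\wt N$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:term}. For the lower bound, take two copies $1,2$
of $\caH$ and two copies $1',2'$ of $\caH'$. The vector
$\Omega_1\otimes\Omega'_{1'}\otimes\Omega_2\otimes\Omega'_{2'}$ is annihilated
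by $\wt N_{11'}$. It is obtained from a product vector by
$U_{12'}\otimes U_{21'}$. Lemma \ref{lem:normal} for this unitary gives
$\wt N_{11'}\leq C(\wt N_{12'}+\wt N_{21'})$. Now take the partial expectation
in $\Omega_2\otimes\Omega'_{2'}$.
\end{proof}

\subsection{The energy cost of a cut}
For a density matrix $\tau$ on $\wt\caH$, let $\tau^Z$ be the product of the
restriction of $\tau$ to $\caD_Z$ and the restriction of $\wt\mu$ to
$\caD_{Z^c}$. It keeps the quasi-particles in $Z$ and erases the others.

\begin{lemma}\label{lem:cut}
Let $G$ be as in Lemma \ref{lem:normal}, let $X\subset\Gamma$, and let
$s\geq0$ and $\ell\geq1$ be integers. For every $\tau$ there is a set $Z$ with
$X_{s+\ell}\subset Z\subset X_{s+2\ell}$ such that
\[
\ev G_{\tau^Z}+\ev G_{\tau^{Z^c}}-\ev G_\tau\leq
\frac C\ell\sum_{y\in X_{s+3\ell}\setminus X_s}\ev{\wt n_y}_\tau
+|X_{s+2\ell}|\,m(\ell).
\]
\end{lemma}

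\begin{proof}
We average over $Z=X_r$ with $s+\ell\leq r<s+2\ell$. A term $g_S$ contributes
to the left side only if $S$ meets both $Z$ and $Z^c$. Such terms with
$\diam S\geq\ell$ contribute at most $|Z|m(\ell)$ in total. Any other such $S$
lies in $X_{s+3\ell}\setminus X_s$. By \eqref{eq:term} it contributes at most
$2\|g_S\|\sum_{y\in S}\ev{\wt n_y}_\tau$, and it does so for at most $\diam S$
values of $r$. Since $\sum_{S\ni y}\|g_S\|\diam S\leq C$, the average obeys the
claimed bound.
\end{proof}

When $H$ has gap $\gamma$ we put $\wt H=H+\gamma N'$. By \eqref{eq:Ngap},
\begin{equation}\label{eq:Hgap}
\wt H\geq\gamma(1-\wt\mu)\geq\gamma\bar P_Z\qquad\text{for all }Z .
\end{equation}

\begin{definition}
A density matrix $\rho$ on $\caH$ is \emph{$\Delta$-minimal} if no
trace-preserving completely positive map acting on $\Gamma\setminus\Gamma_j$
lowers its expectation of $H+J$ by more than $\Delta$.
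\end{definition}

Every state whose energy is within $\Delta$ of the bottom of the spectrum of
$H+J$ is $\Delta$-minimal.

\begin{lemma}\label{lem:var}
If $\rho$ is $\Delta$-minimal and $\dist(Z,\Gamma_j)\geq\ell\geq2$, then
\[
\ev{\wt H}_{\wt\rho}\leq\ev{\wt H}_{\wt\rho^{Z^c}}+\Delta+|Z|^2m(\ell).
\]
\end{lemma}

\begin{proof}
At each $x\in Z$ add a spectator copy of $\caH_x\otimes\caH'_x$ in the state
$\Pi_x$. Let $\mathsf S$ swap these copies with the originals, and put
$W=U\mathsf SU^*$. Applying $W$ and discarding the spectators turns $\wt\rho$
into $\wt\rho^{Z^c}$.

Since $J_0$ is arbitrary, we must replace $W$ by a strictly local unitary. Let
$W_k$ be a unitary supported in $Z_k$ from a polar decomposition of
$\bbE_{Z_k}(W)$. By \eqref{eq:loc}, the singular values of $\bbE_{Z_k}(W)$ are
within $|Z|m(k)$ of $1$, and so $\|W-W_k\|\leq|Z|m(k)$. Only the terms of
$\wt H$ that meet $Z_{k+1}$ contribute to
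$W_{k+1}^*\wt HW_{k+1}-W_k^*\wt HW_k$. Their total norm is at most
$C|Z|(1+k)^d$. Since $W_k=W$ for large $k$, telescoping gives
\begin{equation}\label{eq:trunc}
\|W^*\wt HW-W_k^*\wt HW_k\|\leq|Z|^2m(k).
\end{equation}

Take $k=\lfloor\ell/2\rfloor$, and let $\tau$ be the state obtained with $W_k$
in place of $W$. Its marginal on $\caH$ is the image of $\rho$ under a
trace-preserving completely positive map on $Z_k$. The unitary $W_k$ commutes
with $J_0$, and every term $j_S$ that meets $Z_k$ has diameter at least
$\ell/2$. So the expectation of $J$ changes by at most $|Z|m(\ell)$, and
\[
\ev{\wt H}_{\wt\rho}=\ev H_\rho\leq\ev H_\tau+\Delta+|Z|m(\ell)
\leq\ev{\wt H}_\tau+\Delta+|Z|m(\ell).
\]
Now use \eqref{eq:trunc}.
\end{proof}

\subsection{Isoperimetry}

\begin{proposition}\label{prop:iso}
Under the assumptions of Theorem \ref{thm:main}, let $\rho$ be
$\Delta$-minimal with $0\leq\Delta\leq\gamma$. Let $R=\dist(X,\Gamma_j)\geq C$
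and $|X|\leq e^{R^{1/4}}$. There is an integer $s$, depending only on $R$, with
$R-CR^{3/4}\leq s<R$ and
\[
\gamma\ev{\bar P_{X_s}}_{\wt\rho}\leq\Delta+CR^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $\ell=\lceil R^{1/2}\rceil$, $i_*=\lceil R^{1/4}\rceil$, and
\[
s_i=R-3i\ell,\qquad\nu_i=\sum_{y\in X_{s_i}}\ev{n_y}_\rho,
\qquad0\leq i\leq i_*+1 .
\]
Since $|X_R|\leq CR^de^{R^{1/4}}$, we have $|X_R|^2m(\ell)\leq C/\ell$. For
$i\leq i_*$, apply Lemma \ref{lem:cut} with $G=\wt H$, $\tau=\wt\rho$ and
$s=s_{i+1}$. The resulting set $Z$ contains $X_{s_{i+1}}$ and is at distance at
least $\ell$ from $\Gamma_j$. Together with Lemma \ref{lem:var} this gives
\begin{equation}\label{eq:iso}
\ev{\wt H}_{\wt\rho^Z}\leq\Delta+\frac C\ell(\nu_i+1).
\end{equation}

Coercivity and Lemma \ref{lem:numbers} give $\wt H\geq c\wt N$, so the left
side is at least $c\nu_{i+1}$. For large $R$ it follows that
$\nu_{i+1}\leq C+e^{-2}\nu_i$, and hence
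\[
\nu_{i_*}\leq C+e^{-2i_*}|X_R|\leq C .
\]
Now take $i=i_*$ in \eqref{eq:iso} and bound the left side from below by
\eqref{eq:Hgap}. This is the claim, with $s=s_{i_*+1}$.
\end{proof}

\subsection{From a fidelity bound to exponential decay}
The next proposition uses neither invertibility nor coercivity. Let
$\phi(r)=ar^\alpha$ with $a>0$ and $0<\alpha\leq1$, and suppose that
\begin{equation}\label{eq:phi}
\sup_x\sum_{S\ni x}|S|\,\|h_S\|e^{\phi(\diam S)}\leq\lambda,\qquad
\sup_x\sum_{S\ni x}\|j_S\|e^{\phi(\diam S)}\leq\lambda' .
\end{equation}
Let $\hat H$ be $H+J$ minus its ground state energy.

\begin{proposition}\label{prop:boot}
Let $H$ have gap $\gamma$, let $0<\Delta\leq\gamma$, and let $Q$ be the
spectral projector of $\hat H$ for $[0,\Delta]$. Let $Y=X_r$ be disjoint from
$\Gamma_j$. Suppose that $\caF_Y(\rho_\psi,\mu)\geq\eta>0$ for all unit vectors
$\psi\in\ran Q$. Then every ground state $\Phi$ of $H+J$ satisfies
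\[
|\rho_\Phi-\mu|_X\leq\frac{8+\lambda'/\lambda}{\eta}\,|Y|^2
\exp\Big(-\frac{\Delta}{\Delta+4\lambda}\,\phi(r)\Big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: creating $\Phi$ from outside $Y$.} The set
\[
\mathcal C=\{QB\Omega:B\in\caA_{Y^c},\ \|B\|\leq1/\eta\}\subset\ran Q
\]
is compact, convex and invariant under multiplication by phases. Suppose that
$\Phi\notin\mathcal C$. Then a unit vector $\psi\in\ran Q$ separates $\Phi$
from $\mathcal C$, and \eqref{eq:uhl} gives
\[
\eta^{-1}\caF_Y(\rho_\psi,\mu)=\max_{\chi\in\mathcal C}\mathrm{Re}\ev{\psi,\chi}
<\mathrm{Re}\ev{\psi,\Phi}\leq1 .
\]
This contradicts the hypothesis. So there is $B\in\caA_{Y^c}$ with
\begin{equation}\label{eq:B}
QB\Omega=\Phi,\qquad\|B\|\leq1/\eta .
\end{equation}
In particular $\ev{\Phi,B\Omega}=1$.

\textbf{Step 2: locality.} Let $O\in\caA_X$ with $\|O\|\leq1$, and define
\begin{align*}
\zeta(t)&=\big\langle\Phi,\big(e^{it\hat H}Oe^{-it\hat H}B
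-Be^{itH}Oe^{-itH}\big)\Omega\big\rangle\\
&=\ev{\Phi,Oe^{-it\hat H}B\Omega}-\ev{\Phi,Be^{itH}O\Omega}.
\end{align*}
The operator $O_t=e^{itH_Y}Oe^{-itH_Y}$ lies in $\caA_Y$, so it commutes with
$B$ and $J_0$. By Duhamel's formula, for $t\geq0$,
\[
\|e^{it\hat H}Oe^{-it\hat H}-O_t\|\leq
\int_0^t\sum_{S\cap Y\neq\emptyset,\ S\not\subset Y}\|[h_S+j_S,O_u]\|\,du .
\]
Each $S$ in this sum satisfies $\phi(\dist(X,S))+\phi(\diam S)\geq\phi(r)$. By
the Lieb--Robinson bound \eqref{eq:LR} and by \eqref{eq:phi}, the right side is
at most $(1+\lambda'/\lambda)|Y|^2e^{2\lambda t-\phi(r)}$. The same argument
applies to negative times, and to $H$ with $\lambda'=0$. Therefore
\begin{equation}\label{eq:zeta}
|\zeta(t)|\leq\eta^{-1}\min\big\{2,\
(2+\lambda'/\lambda)|Y|^2e^{2\lambda|t|-\phi(r)}\big\}.
\end{equation}

\textbf{Step 3: filtering.} Put $t_0=2\phi(r)/(\Delta+4\lambda)$ and
$\beta=t_0/\Delta$. Let $\bar\zeta$ be the average of $\zeta(t)$ over a centered
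Gaussian of variance $\beta$. The event $|t|>t_0$ has probability at most
$2e^{-\Delta t_0/2}$, and $2\lambda t_0-\phi(r)=-\Delta t_0/2$. So
\eqref{eq:zeta} gives
\[
|\bar\zeta|\leq\eta^{-1}(6+\lambda'/\lambda)|Y|^2e^{-\Delta t_0/2}.
\]
On the other hand,
\[
\bar\zeta=\ev{\Phi,Oe^{-\beta\hat H^2/2}B\Omega}
-\ev{\Phi,Be^{-\beta H^2/2}O\Omega}.
\]
By \eqref{eq:B}, the first term is within
$\eta^{-1}e^{-\beta\Delta^2/2}=\eta^{-1}e^{-\Delta t_0/2}$ of
$\ev{\Phi,O\Phi}$. By the gap of $H$, the second is within the same distance of
$\ev{\Phi,B\Omega}\ev O_\mu=\ev O_\mu$. Adding the three errors proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<w<1$ and put $\Delta=(1-w)\gamma$. Assume first that
$|X|\leq e^{R^{1/4}}$. We may take $R\geq C(w)$. Let $s$ be as in Proposition
\ref{prop:iso}, and put $\ell=\lceil R^{1/2}\rceil$ and $Y=X_{s-\ell}$.

For a unit vector $\psi\in\ran Q$, the state $\rho_\psi$ is $\Delta$-minimal.
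Proposition \ref{prop:iso} gives $\|P_{X_s}\wt\psi\|^2\geq w/2$. Let $\chi$ be
the normalization of $P_{X_s}\wt\psi$. Then $|\ev{\wt\psi,\chi}|\geq\sqrt{w/2}$,
while \eqref{eq:comp2} gives $|\rho_\chi-\wt\mu|_Y\leq|Y|m(\ell)\leq C/\ell$.
Monotonicity of the fidelity and \eqref{eq:ps} yield
\[
\caF_Y(\rho_\psi,\mu)\geq\sqrt{w/2}-C\ell^{-1/2}\geq\sqrt w/2 .
\]
Whenever \eqref{eq:phi} holds, Proposition \ref{prop:boot} therefore gives
\[
|\rho_\Phi-\mu|_X\leq C(w)\Big(8+\frac{\lambda'}\lambda\Big)R^{2d}e^{2R^{1/4}}
\exp\Big(-\frac{(1-w)\gamma}{\gamma+4\lambda}\,\phi(R-CR^{3/4})\Big).
\]
Since $a\gamma/(\gamma+4\lambda)=1/\xi$, the choice $\phi(r)=ar$ proves part 2,
after renaming $w$.

For quasi-local interactions, \eqref{eq:phi} holds with $\phi(r)=r^\alpha$ for
every $\alpha<1$, with $\lambda,\lambda'$ depending on $\alpha$. Hence
$|\rho_\Phi-\mu|_X\leq m(R)$ whenever $|X|\leq e^{R^{1/4}}$. Apply this to the
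ball around a site $y$ of radius $\dist(y,\Gamma_j)/2$. With \eqref{eq:comp1}
we get
\begin{equation}\label{eq:density}
\ev{\Phi,n_y\Phi}\leq m(\dist(y,\Gamma_j)).
\end{equation}
Part 1 for arbitrary $X$ now follows from \eqref{eq:comp2} with $r=R/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ff}, \ref{thm:char} and \ref{thm:open}}

\subsection{Frustration-free Hamiltonians}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Let $Q_x$ be the projector on the kernel of $H_{B_\ell(x)}$, and put
$A_x=Q_xn_xQ_x$. Since $0\leq n_x\leq1$,
\begin{equation}\label{eq:ffsplit}
n_x\leq2(1-Q_x)+2A_x .
\end{equation}
By hypothesis and \eqref{eq:comp1}, $\|A_x\|\leq c_0\ell^{-d}+m(\ell)$.

Regard $A_x$ as an operator on $\wt\caH$ and write $B_k=B_k(x)$. For
$k\geq2\ell$, \eqref{eq:loc} shows that $A_x$ is within $m(k)$ of
$\caD_{B_k}$. As $A_x\wt\Omega=0$, it follows that
$\|P_{B_k}A_xP_{B_k}\|\leq m(k)$. Multiply the identity
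\[
1=\bar P_{B_{2\ell}}+\sum_{k\geq2\ell}P_{B_k}\bar P_{B_{k+1}}+\wt\mu
\]
from the left by $A_x^{1/2}$ and use the Cauchy--Schwarz inequality. This gives
\[
A_x\leq2\|A_x\|\,\bar P_{B_{2\ell}}+\sum_{k\geq2\ell}m(k)\bar P_{B_{k+1}} .
\]
We sum over $x$, use $\sum_x\bar P_{B_k(x)}\leq Ck^d\wt N$, and take the
partial expectation in $\Omega'$. The result is
$\sum_xA_x\leq(Cc_0+m(\ell))N\leq N/4$, for suitable $c_0$ and $\ell_0$. Then
\eqref{eq:ffsplit} and the positivity of the $h_X$ give
\[
N\leq4\sum_x(1-Q_x)\leq\frac4{\gamma_\ell}\sum_xH_{B_\ell(x)}
\leq\frac{C\ell^d}{\gamma_\ell}H.\qedhere
\]
\end{proof}

\subsection{Weak relaxation implies coercivity}
In this subsection we assume invertibility and a gap $\gamma$. If coercivity
fails, a ground state of $H-\delta N$ contains quasi-particles, though possibly
at a very small density. We first concentrate them near one site at a small
cost in energy.

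\begin{lemma}\label{lem:ims}
Let $0<\delta\leq1$ and suppose that the ground state energy $E$ of
$H-\delta N$ is negative. For every $0<\theta\leq c$ there are a site $x$ and a
unit vector $\varphi\in\caH$ such that
\[
\ev{\varphi,(H-\delta N)\varphi}\leq E+C\theta^2,\qquad
\|P_{B_\ell(x)}\wt\varphi\|\leq\tfrac12\quad\text{for }\ell\geq C(\theta).
\]
The constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $\psi$ be a ground state of $H-\delta N$. Then $\wt\psi$ is a ground state
of $G=\wt H-\delta N$, with energy $E$. Let $x$ maximize $\ev{\psi,n_x\psi}$.
The maximum $\nu$ is positive because $E<0$. We take $\theta\leq1/2$ and put
\[
f_y=e^{-\sqrt{\dist(x,y)}},\qquad T=\sum_yf_y\wt n_y,\qquad
F=T^\theta,\qquad\chi=F\wt\psi .
\]
From $F^2\geq\wt n_x$ we get $\|\chi\|^2\geq\nu$. Subadditivity of
$t\mapsto t^{2\theta}$ gives, for $\ell\geq C(\theta)$,
\begin{equation}\label{eq:conc}
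\|P_{B_\ell(x)}\chi\|^2\leq\nu\sum_{y\notin B_\ell(x)}f_y^{2\theta}
\leq\theta^2\|\chi\|^2 .
\end{equation}

Write $G=\sum_Sg_S$ as in Lemma \ref{lem:normal}. Since $G\wt\psi=E\wt\psi$,
\begin{equation}\label{eq:ims}
\ev{\chi,(G-E)\chi}=\tfrac12\sum_S\ev{\wt\psi,[F,[g_S,F]]\wt\psi}.
\end{equation}
Fix $S$ and put
\[
f_S=\min_{y\in S}f_y,\qquad T_S=\sum_{y\in S}f_y\wt n_y,\qquad
T_0=T-T_S+f_S,\qquad b_S=|S|e^{\sqrt{\diam S}} .
\]
Then $T_0\in\caD_{S^c}$ and $T_0\geq f_S$. On the range of $\bar P_S$ we have
$f_S\leq T_S\leq b_Sf_S$, and hence $T_0\leq T\leq b_ST_0$. By concavity of
$t\mapsto t^\theta$,
\[
0\leq A:=(T^\theta-T_0^\theta)\bar P_S\leq
A_0:=\theta\,b_Sf_ST_0^{\theta-1}\bar P_S .
\]
So $A=A_0V$ for a function $V$ of the $\wt n_y$ with $0\leq V\leq1$. Both $A_0$
and $F-A=T_0^\theta\bar P_S+FP_S$ commute with $g_S$ and with all $\wt n_y$.
Therefore
\[
[F,[g_S,F]]=A_0[V,[g_S,V]]A_0\leq4\|g_S\|A_0^2
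\leq4\theta^2\|g_S\|\,b_S^3\,T_S\,T^{2\theta-1}.
\]
In the last step we used $f_S^2\leq T_ST_0$ and $T_0\geq T/b_S$ on the range of
$\bar P_S$, and we set $T^{2\theta-1}=0$ on the kernel of $T$. By
\eqref{eq:ql}, $\sum_S\|g_S\|b_S^3T_S\leq CT$. Thus \eqref{eq:ims} is at most
$C\theta^2\|\chi\|^2$.

Now normalize $\chi$. The operator $G-E$ is the sum of the nonnegative
operators $H-\delta N-E$ and $\gamma N'$, so each of them has expectation at
most $C\theta^2$. By \eqref{eq:Ngap}, $\|(1-\mu')\chi\|\leq C\theta$. For small
$\theta$, the normalization $\varphi\otimes\Omega'$ of $\mu'\chi$ is therefore
within $C\theta$ of $\chi$. With \eqref{eq:conc} this gives the second claim.
The first follows because $\mu'$ commutes with $H-\delta N-E\geq0$.
\end{proof}

Next we show that a region can be nearly emptied without raising the energy.

\begin{lemma}\label{lem:hole}
Let $\diam X\leq12\ell$. For every density matrix $\rho$ on $\caH$ there is a
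density matrix $\sigma$ that has the same marginal on $\Gamma\setminus X_\ell$
and satisfies
\[
\ev H_\sigma\leq\ev H_\rho,\qquad\sum_{y\in X}\ev{n_y}_\sigma\leq M(\ell).
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the compact convex set of density matrices satisfying the
second inequality. For every self-adjoint $J_0$ supported in
$\Gamma\setminus X_\ell$, it contains a ground state of $H+J_0$. Hence
\[
\sup_{J_0}\ \min_{\sigma\in\mathcal S}\ \tr\big((\sigma-\rho)(H+J_0)\big)\leq0 .
\]
The expression is affine in each variable and $\mathcal S$ is compact, so the
minimax theorem \cite{Sion} allows us to exchange the supremum and the minimum.
Thus a single $\sigma\in\mathcal S$ makes the trace nonpositive for all $J_0$.
Since $J_0$ ranges over a real vector space, this forces
$\tr((\sigma-\rho)J_0)=0$ for all $J_0$, and $\tr((\sigma-\rho)H)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
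The converse statement is \eqref{eq:density} with
$\Gamma_j=\Gamma\setminus X_\ell$.

For the direct statement, put $\delta=c_0\ell^{-d}$ and $G=\wt H-\delta N$.
Suppose that the ground state energy $E$ of $H-\delta N$ is negative. Below,
$C$ and $m$ do not depend on $\theta$, $c_0$ or $\ell$. Take $x$ and $\varphi$
from Lemma \ref{lem:ims}, and write $B_r=B_r(x)$. Apply Lemma \ref{lem:hole} to
$\rho_\varphi$ and $X=B_{6\ell}\setminus B_{3\ell}$.

The resulting $\sigma$ agrees with $\rho_\varphi$ outside
$B_{7\ell}\setminus B_{2\ell}$. Since $N$ is quasi-local, its expectations in
the two states differ by at most $C\ell^d$. Moreover, $P_{B_\ell}$ is within
$m(\ell)$ of $\wt\caA_{B_{2\ell}}$. Hence
\[
\ev G_{\wt\sigma}\leq E+C\theta^2+Cc_0,\qquad
\ev{\bar P_{B_\ell}}_{\wt\sigma}\geq\tfrac34-m(\ell).
\]
Now apply Lemma \ref{lem:cut} to $G$, $\wt\sigma$ and the set $\{x\}$, with
$s=3\ell$. It gives a set $Z$ with $B_{4\ell}\subset Z\subset B_{5\ell}$. Using
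$\ev G_{\wt\sigma^{Z^c}}\geq E$ and $M(\ell)\leq c_0\ell$, we obtain
\[
\ev G_{\wt\sigma^Z}\leq C\theta^2+Cc_0+m(\ell).
\]
On the other hand, \eqref{eq:Hgap} and Lemma \ref{lem:numbers} give
$G\geq\gamma\bar P_{B_\ell}-C\delta\wt N$. Since
$\ev{\wt N}_{\wt\sigma^Z}\leq|Z|\leq C\ell^d$,
\[
\ev G_{\wt\sigma^Z}\geq\tfrac34\gamma-Cc_0-m(\ell).
\]
These bounds are incompatible if we first choose $\theta$ and $c_0$ small and
then $\ell_0$ large. Hence $H\geq\delta N$.
\end{proof}

\subsection{Small perturbations}

\begin{proof}[Proof of Theorem \ref{thm:open}]
It suffices to treat $\epsilon\geq0$. Let $E(\epsilon)$ be the ground state
energy of $H(\epsilon)=H+\epsilon K$. Let $\epsilon_*\leq1$ be maximal such
that $H(\epsilon)$ has a unique ground state and a gap at least $\kappa/4$ on
$[0,\epsilon_*]$.

On this interval the spectral flow (Appendix \ref{app}) provides unitaries
$V_\epsilon$ with $V_0=1$ and $\partial_\epsilon V_\epsilon=iD_\epsilon V_\epsilon$,
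such that $V_\epsilon\Omega$ is the ground state of $H(\epsilon)$. The
generators $D_\epsilon$ are quasi-local, with bounds independent of
$\epsilon_*$. The operator
$G_\epsilon=V_\epsilon^*(H(\epsilon)-E(\epsilon))V_\epsilon$ annihilates
$\Omega$. So does its derivative
\[
\partial_\epsilon G_\epsilon
=V_\epsilon^*\big(K+i[H(\epsilon),D_\epsilon]\big)V_\epsilon-E'(\epsilon),
\]
which is a quasi-local Hamiltonian. By \eqref{eq:rel},
$\partial_\epsilon G_\epsilon\geq-C_1N$ for a constant $C_1$. Integration gives
\[
H(\epsilon)-E(\epsilon)\geq(\kappa-C_1\epsilon)\,V_\epsilon NV_\epsilon^*,
\qquad0\leq\epsilon\leq\epsilon_* .
\]

Put $\epsilon_0=\min\{1,\kappa/(2C_1)\}$. If $\epsilon_*<\epsilon_0$, then by
\eqref{eq:Ngap} the gap at $\epsilon_*$ is at least $\kappa/2$. By continuity
of the eigenvalues, this contradicts maximality. So $\epsilon_*\geq\epsilon_0$.
Finally, $V_\epsilon\Omega$ satisfies Assumption \ref{ass:inv} with the unitary
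$V_\epsilon U$, and the associated number operator is
$V_\epsilon NV_\epsilon^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:chain}}

Call a state $\omega_1$ of an infinite chain \emph{gapped} if, for some
$\gamma>0$, $\omega_1(A^*[H,A])\geq\gamma\,\omega_1(A^*A)$ for all local $A$
with $\omega_1(A)=0$. We use two known facts about uniformly bounded
finite-range interactions on $\bbZ$ with bounded on-site dimensions.
\begin{itemize}
\item A gapped state is pure \cite[Theorem A.3]{T22}.
\item A gapped state is the image of a pure product state under the time-one
evolution of a time-dependent interaction whose terms are indexed by intervals
$S$ and satisfy $\|q_S(t)\|\leq Ce^{-c|S|}$. This is the main theorem of
\cite{DFC}. It does not require translation invariance.
\end{itemize}
The ring ground states $\mu^{(L)}$ are translation invariant, so their limit
points are translation-invariant ground states. Hence they converge to $\omega$
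along $\mathcal L$. The gap inequality passes to the limit, so $\omega$ is
gapped and pure.

We fold each ring into a path by merging the sites $k$ and $-k$. Folding does
not increase distances, so it preserves finite range and quasi-locality. From
now on $\Gamma$ is this path.

\begin{lemma}\label{lem:ringinv}
The folded rings satisfy Assumption \ref{ass:inv}, uniformly in
$L\in\mathcal L$.
\end{lemma}

\begin{proof}
Place all the folded rings side by side on the positive half-line, without
couplings between them. Fill the other half-line with independent spins in a
field. The product of the ground states is gapped, so \cite{DFC} provides one
interaction $q(t)$ and one product state $\Pi$ for the whole arrangement.

Let $I$ be the interval occupied by one ring, with ground state $\Omega$. For a
finite interval $I'\supset I$, let $U_{I'}$ be generated by the terms of $q$
inside $I'$. As $I'\uparrow\bbZ$, the marginal of $U_{I'}\Pi_{I'}$ on $I$
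converges to the pure state $\rho_\Omega$. So for large $I'$ there is a unit
vector $\Omega'$ on $I'\setminus I$ with
$\|U_{I'}\Pi_{I'}-\Omega\otimes\Omega'\|\leq e^{-|I|}$. There is then a
self-adjoint $A$ with $\|A\|\leq Ce^{-|I|}$ and
$e^{iA}U_{I'}\Pi_{I'}=\Omega\otimes\Omega'$.

Declare the two components of $I'\setminus I$ to be the auxiliary spaces of the
two end sites of $I$. Terms $q_S$ with $S\cap I=\emptyset$ become on-site
terms, and the others are supported in $S\cap I$. The latter terms and $A$
satisfy \eqref{eq:ql} uniformly.
\end{proof}

\begin{lemma}\label{lem:ringM}
For the folded rings, $M(\ell)/\ell\to0$ as $\ell\to\infty$, uniformly in
$L\in\mathcal L$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of data $(\ell,L,X,J_0,\Phi)$ with
$\ell\to\infty$ and $\sum_{y\in X}\ev{\Phi,n_y\Phi}\geq c\ell$. Cover $X$ by a
bounded number of intervals that meet $X$ and have at most $\ell/2$ sites. One
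of them, $I$, satisfies
\begin{equation}\label{eq:contra}
|I|\to\infty,\qquad\frac1{|I|}\sum_{y\in I}\ev{\Phi,n_y\Phi}\geq c .
\end{equation}
Its distance from the support of $J_0$ is at least $\ell/2$.

The folded ring without its end sites is a piece of an infinite ladder with two
uncoupled legs. Extend the marginal of $\Phi$ on this piece to the ladder by a
fixed product state. Consider the uniform probability measure on its translates
by $-y$, $y\in I$. Along a subsequence, these measures converge on the
weak-$*$ compact state space of the ladder. The barycenter of the limit is
translation invariant.

For a fixed local $A$ on one leg, the ground state inequality holds in all but
a bounded number of the translates. Hence the barycenter restricts to $\omega$
on one leg and to its mirror image on the other. As these states are pure, the
barycenter is their product, which is pure. A probability measure with a pure
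barycenter is concentrated on it.

The same reasoning applies to $\mu^{(L)}$ in place of $\rho_\Phi$, with the
same limit. Thus, for every fixed $r$, the average of
$|\rho_\Phi-\mu^{(L)}|_{B_r(y)}$ over $y\in I$ tends to zero. By
\eqref{eq:comp1}, the average in \eqref{eq:contra} has upper limit at most
$m(r)$. For large $r$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Lemmas \ref{lem:ringinv} and \ref{lem:ringM} and Theorem \ref{thm:char}, the
folded rings are coercive with a common $\kappa$. Part 3 follows from Theorem
\ref{thm:open}.

For part 2, embed $[-n,n]$ in a long ring. Then $H_{[-n,n]}+J_0$ differs from
$H^{(L)}$ by an operator supported outside $[-R+C,R-C]$, and any product
extension of $\Phi$ to the ring is one of its ground states. Part 2 of Theorem
\ref{thm:main} gives $|\rho_\Phi-\mu^{(L)}|_{[-R/2,R/2]}\leq Ce^{-cR}$. Now let
$L\to\infty$.

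For part 1, let $\omega_1$ be any ground state. Regard its marginal $\rho$ on
$L$ consecutive sites centered at the origin as a state of the ring. Take
$J=0$, and let $\Gamma_j$ consist of the folded sites within the interaction
range of the seam. A map with Kraus operators $A_i$ supported off $\Gamma_j$
changes the energy by $\sum_i\omega_1(A_i^*[H,A_i])\geq0$. So $\rho$ is
$0$-minimal. Proposition \ref{prop:iso} and \eqref{eq:comp2} give
$|\rho-\mu^{(L)}|_X\to0$ for every fixed $X$. Hence $\omega_1=\omega$.
\end{proof}

\appendix
\section{Appendix: Locality estimates}\label{app}

\subsection{The Lieb--Robinson bound}
Let $\phi(r)=ar^\alpha$ with $0<\alpha\leq1$, so that $\phi\circ\dist$ is a
metric. Suppose that a possibly time-dependent interaction satisfies the first
bound in \eqref{eq:phi}. If $O_t$ is the Heisenberg evolution of $O\in\caA_X$,
and $A\in\caA_S$, then
\begin{equation}\label{eq:LR}
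\|[O_t,A]\|\leq2\|O\|\|A\|\,|X|\,e^{2\lambda|t|-\phi(\dist(X,S))}.
\end{equation}
This is \cite[Theorem 1]{H} for the metric $\phi\circ\dist$; see \cite{NSY} for
time-dependent interactions. The bound does not involve the on-site dimensions.
On-site terms can be left out of $\lambda$, by passing to the interaction
picture. Since $\bbE_{X_r}$ is an average over conjugations by unitaries
supported outside $X_r$, using \eqref{eq:LR} for every $\alpha<1$ gives
\eqref{eq:loc}.

\subsection{Operations that preserve quasi-locality}
Let $q$ be quasi-local, and suppose that self-adjoint operators $O_X$ satisfy
\begin{equation}\label{eq:approx}
\|O_X\|\leq C\|q_X\|,\qquad\|O_X-\bbE_{X_k}(O_X)\|\leq|X|\,\|q_X\|\,m(k).
\end{equation}
Then $\sum_XO_X$ is quasi-local. Indeed, write
$O_X=\bbE_X(O_X)+\sum_{k\geq1}(\bbE_{X_k}-\bbE_{X_{k-1}})(O_X)$. The $k$-th
term is supported in $X_k$, which has diameter at most $\diam X+2k$ and contains
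$y$ only if $X$ meets $B_k(y)$. So the sum in \eqref{eq:ql} is at most
\[
C\sum_k(1+k)^de^{(2k)^\alpha}m(k)\
\sup_z\sum_{X\ni z}|X|\,\|q_X\|e^{(\diam X)^\alpha}\leq C(\alpha).
\]
In particular, conjugation by a unitary satisfying \eqref{eq:loc} preserves
quasi-locality, and so $\wt N$ is quasi-local. Partial expectations in $\Omega$
or $\Omega'$ increase neither norms nor supports, so $N$ and $N'$ are
quasi-local too. Finally, $i[G,G']$ is quasi-local if $G$ and $G'$ are, because
only overlapping terms contribute, and for these
$\diam(X\cup X')\leq\diam X+\diam X'$.

\subsection{The spectral flow}
Suppose that $H(\epsilon)=H+\epsilon K$ has a unique ground state and a gap at
least $\gamma_0$ on $[0,\epsilon_*]\subset[0,1]$. By \cite{BMNS}, its ground
states are transported by the flow with generator
\[
D_\epsilon=\int f(t)\,e^{itH(\epsilon)}Ke^{-itH(\epsilon)}\,dt,
\]
where the real function $f$ depends only on $\gamma_0$ and satisfies
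$|f(t)|\leq m(|t|)$. Apply this integral to each term of $K$ and split it at
$|t|=k^\alpha/(4\lambda)$, where $\lambda=\lambda(\alpha)$ is as in
\eqref{eq:phi} for $H(\epsilon)$ and $\phi(r)=r^\alpha$. Use \eqref{eq:LR} for
small times and the decay of $f$ for large times. As $\alpha<1$ is arbitrary,
this gives \eqref{eq:approx}. Hence $D_\epsilon$ is quasi-local, uniformly in
$\epsilon$.

\end{document}
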